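\documentclass{elsarticle}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\A}{{\cal A}}
\newcommand{\M}{{\cal M}}
\newcommand{\pb}{{\bar p}}
\newcommand{\kb}{{\bar k}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{One-loop amplitudes with massive quarks:\\ from regular cuts to tadpoles and on-shell bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized $D$-dimensional unitarity builds one-loop amplitudes from on-shell tree amplitudes. With massive quarks the construction is incomplete, because the cuts that should give the tadpole and the on-shell bubble are infinite. The known remedies need gauge-dependent currents, an off-shell regulator or, for one massive flavor, an effective Lagrangian in six dimensions. We derive explicit formulas for the missing terms of renormalized QCD amplitudes. They hold for any number of external particles, quark lines and masses, and they are exact in $D$. Their only ingredients are finite unitarity cuts, the tree amplitude and its first derivatives along the mass shell. The on-shell bubble follows from Low's soft theorem. The tadpole is $(D_s-2)C_F$ times that of a loop with one colorless pseudoscalar, and a sum rule expresses the latter through regular cuts.
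\end{abstract}

\maketitle

\section{Introduction}

Heavy quarks take part in many of the hard processes studied at the LHC. Some of these, such as $t\bar t b\bar b$ production, involve several quark lines with different masses. Their description at next-to-leading order requires one-loop amplitudes with many legs, and it is natural to ask whether these amplitudes can be obtained from on-shell information alone.

For massless partons they can. Unitarity cuts \cite{BDDK,BCF} are products of tree amplitudes. Combined with the integrand reduction of Ossola, Papadopoulos and Pittau (OPP) \cite{OPP} and continued to $D$ dimensions \cite{GKM}, they give the full result. Ellis, Giele, Kunszt and Melnikov extended the method to massive quarks \cite{EGKM}, and it is reviewed by Ellis, Kunszt, Melnikov and Zanderighi in Ref.~\cite{review}.

The massive version, however, is not an on-shell method. The single cut, and the double cut that isolates a massive leg, contain a propagator that sits exactly on its pole. In Refs.~\cite{EGKM,review} the offending diagrams are deleted from the tree amplitudes. What remains is gauge dependent, so one has to include unphysical polarizations and add counterterms computed in the same gauge.

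Several alternatives have been proposed. Bern and Morgan fixed the cut-free terms of a closed massive loop from its known singular behavior \cite{BernMorgan}. Pole constraints have also been used with massive external quarks \cite{Badger10,BSY,CDE}. Britto and Feng, and Britto and Mirabella, extracted tadpoles from integrands \cite{BF,BM1}. Britto and Mirabella also regulated the singular cuts by an off-shell continuation, which has to be combined with gauge-dependent counterterm diagrams \cite{BM2}.

The work closest to ours is that of Badger, Br{\o}nnum-Hansen, Buciuni and O'Connell \cite{BBBO}, who avoid the singular cuts entirely. For one massive flavor they determine the two unknown coefficients by matching the poles of the amplitude near four and six dimensions, and they apply this to $gg\to t\bar t$. The second condition needs the tree amplitudes of a six-dimensional effective Lagrangian. Each matching gives one equation, whereas each further mass brings two more unknowns.

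In this article we solve the problem for any number of legs and masses, one quark line at a time. We need no singular cut, no additional regulator and no effective Lagrangian, and we do not use the poles of the amplitude to fix the terms of the open lines. Instead, we observe that each missing coefficient can be read off in a limit where the cut is universal. For the bubble this is the limit of a soft gluon, governed by Low's theorem \cite{Low,BK,Casali,BDDN}. For the tadpole it is the limit of a hard quark, governed by the eikonal structure familiar from hard thermal loops \cite{FT,BP}. Both limits are classical results. To our knowledge, their use to determine these coefficients is new.

In Section~\ref{sec:setup} we classify the cuts and state the result. Section~\ref{sec:bubble} derives the coefficient of the on-shell bubble, and Section~\ref{sec:tadpole} that of the tadpole. Closed loops are added in Section~\ref{sec:closed}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:outlook} describes what remains open.

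\section{Regular and singular cuts}
\label{sec:setup}

\subsection{Preliminary remarks}

We consider a gauge theory with Dirac quarks, with $T^aT^a=C_F$ and ${\rm Tr}(T^aT^b)=T_R\delta^{ab}$. The $N$ external legs are outgoing gluons, quarks and colorless sources. Each open quark line has its own flavor $f$ and an arbitrary mass $m_f$. Identical quarks are recovered by antisymmetrization.

The sources couple only to open lines, and without derivatives. On a massive line their vertices are flavor diagonal and of scalar or vector type. We write $\nu_f$ for the number of scalar vertices on line $f$.

We assume that $N\ge4$, or that one leg is an off-shell source. The kinematics is generic: tree-level denominators and the determinants met in the reduction are non-zero unless they vanish identically.

External states are four-dimensional. The loop momentum is $D$-dimensional, with $D=4-2\epsilon$ and $l^2=l_4^2-\mu^2$, and the gluon index takes $D_s$ values. On each open line, strings of extra-dimensional Dirac matrices are replaced by their normalized traces \cite{AS}. In closed loops ${\rm Tr}\,1=4$. We use pole masses, include the on-shell wave-function factors, and leave the couplings bare. We write
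\be
\A=\A^{(0)}+\frac{g^2}{(4\pi)^{D/2}}\,\A^{(1)}+\dots,\qquad [dl]=\frac{d^Dl}{i\pi^{D/2}} .
\ee
Three integrals depend on a mass only. They are the tadpole, the light-like bubble and the on-shell bubble,
\be
\begin{split}
&I_1(m)=\int\frac{[dl]}{l^2-m^2},\qquad
J(m)=\int\frac{[dl]}{(l^2-m^2)^2}=\frac{D-2}{2m^2}\,I_1(m),\\
&I_2(m)=\int\frac{[dl]}{l^2\,((p-l)^2-m^2)}\bigg|_{p^2=m^2}=\frac{J(m)}{D-3}.
\end{split}
\ee

\subsection{The integrand and its residues}
\label{sec:integrand}

The proofs need a definite integrand, although the final formulas do not refer to it. We use the background Feynman gauge, which gives the usual $S$-matrix \cite{AGS}. The background $(A,\psi,\bar\psi)$ is the formal classical solution whose components are the Berends-Giele currents \cite{BG}. Components with $N-1$ or $N$ legs are set to zero, which amputates the external self-energies. Apart from the ghosts, the loop is generated by
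\be
\label{L2}
{\cal L}_2=\tfrac12\,a^\mu\big(\nabla^2g_{\mu\nu}+2g{\cal F}_{\mu\nu}\big)a^\nu
+\bar\eta\,(\slashed P-m-h)\,\eta+g\big(\bar\eta\,\slashed a\,\psi+\bar\psi\,\slashed a\,\eta\big).
\ee
Here $a$ and $\eta$ are the fluctuations, $\nabla$ is the covariant derivative and ${\cal F}$ is the adjoint field strength. The scalar and vector sources are $h$ and $V$, and $P=i\partial+gA+V$.

Suppose that a loop with $r$ propagators contains $c\ge1$ segments of open lines. Orient the loop, and assign each quark propagator to the vertex that it enters. Every vertex then carries at most one power of $l$, and the $c$ vertices at which a gluon turns into a quark carry none. Therefore
\be
\label{rank}
\mbox{rank}\le r-c .
\ee

The OPP reduction writes each integrand as a sum of terms $\Delta(l)/(d_{i_1}\cdots d_{i_s})$ with $s\le5$ \cite{OPP,GKM,review}. The residue $\Delta$ is built from powers of $\mu^2$ and traceless tensors in the components of $l_4$ transverse to the cut. On a double cut with light-like momentum it also depends on one longitudinal component. We take the pentagon residues to be constants.

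By Eq.~(\ref{rank}), the residues of a loop with $c\ge1$ have rank at most $s-1$. Thus tadpole residues are constant, bubble residues are at most linear, and triangle residues are at most quadratic. Box residues are at most linear when $\mu=0$.

We drop scaleless terms. Three kinds of cuts are \emph{singular}:
\begin{itemize}
\item[(i)] single cuts of a massive propagator;
\item[(ii)] double cuts that isolate a massive external quark;
\item[(iii)] double cuts of a closed massive loop that isolate an external gluon.
\end{itemize}
All other cuts are \emph{regular}. They include the double cuts that isolate a gluon on an open line. In that case the two cut quarks belong to different pieces of the line, so they cannot annihilate into a singular propagator.

A regular cut is a finite product of physical tree amplitudes, as we verify in \ref{app:cuts}. Since the reduction proceeds from more propagators to fewer, the residues of the regular cuts follow from these products alone. We denote the sum of their integrals by $\A^{\rm reg}$.

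\subsection{The complete amplitude}
\label{sec:result}

Fix a line $f$ of mass $m>0$. Let its quark have momentum $p$ and spinor $\bar u$, and its antiquark momentum $\pb$ and spinor $v$. We need three definitions.

First, we introduce an \emph{auxiliary amplitude}, whose quantities carry a hat. It is the one-loop correction in which a massless colorless pseudoscalar is emitted and absorbed on line $f$. We obtain it by replacing the gluon factor $\gamma^\mu T^aX\gamma_\mu T^a$ with
\be
\kappa(X)=-\Gamma X\Gamma,\qquad \Gamma^2=-1,\qquad \{\Gamma,\gamma^\mu\}=0 .
\ee
The map $\kappa$ reverses the sign of every Dirac matrix. The pseudoscalar is simply one extra-dimensional polarization of a photon that couples to line $f$, and the regular cuts of this amplitude are again gauge-invariant products of trees. For each regular double cut, $\hat b$ denotes the coefficient of the scalar bubble after the residue has been integrated.

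Second, we choose a generic complex four-vector $k$ with $k^2=k\cdot p=0$. Consider all triple, quadruple and pentuple cuts in which leg $p$ forms a corner by itself. Let $d_0$ and $d_1$ be the gluon and quark denominators next to this corner. Both vanish when the gluon momentum is $\lambda k$. We define
\be
\label{Sdef}
S_p=\mbox{coefficient of $\lambda^0$ in the expansion at $\lambda=0$ of }\ \sum_{\rm cuts}\frac{\Delta(\lambda k)}{\prod_{i\ge2}d_i(\lambda k)} .
\ee
We define $S_\pb$ in the same way, with a vector $\kb$ such that $\kb^2=\kb\cdot\pb=0$. The quantities $\hat S_p$ and $\hat S_\pb$ are their auxiliary counterparts.

Third, let $L_j(\varepsilon,k)$ be the infinitesimal Lorentz transformation that acts only on the momentum and the wave function of leg $j$,
\be
\delta y=k\,(\varepsilon\cdot y)-\varepsilon\,(k\cdot y),\qquad
\delta\bar u_j=\tfrac14\bar u_j[\slashed\varepsilon,\slashed k],\qquad
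\delta v_j=-\tfrac14[\slashed\varepsilon,\slashed k]v_j ,
\ee
where $y$ is a momentum or a polarization vector. For each colored leg $j\ne p$ we define a variation $X_j$ of the external data,
\be
\label{Xdef}
X_j:\qquad \frac{2L_j(p,k)}{k\cdot p_j}\ \mbox{on leg $j$},\qquad
\delta p=-\delta p_j,\qquad \delta\bar u=-\frac{\bar u\,\slashed p_j\slashed k}{k\cdot p_j}.
\ee
For $j\neq\pb$ we define $\bar X_j$ by replacing $(p,k)$ with $(\pb,\kb)$, and the last term with $\delta v=-\slashed\kb\slashed p_jv/(\kb\cdot p_j)$.

We show in Section~\ref{sec:tangent} that the combinations $X_j-X_\pb$, $\bar X_j-\bar X_p$ and $X_\pb+\bar X_p+2m\partial_m$ keep all legs on shell and conserve momentum. The following operator therefore acts on the physical tree amplitude:
\be
\label{Ddef}
\begin{split}
{\cal D}_f={}&\sum_{j\ne p,\pb}\Big[{\bf T}_p\!\cdot\!{\bf T}_j\,(X_j-X_\pb)+{\bf T}_\pb\!\cdot\!{\bf T}_j\,(\bar X_j-\bar X_p)\Big]\\
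&-C_F\big(X_\pb+\bar X_p+2m\partial_m+2\big).
\end{split}
\ee
Here ${\bf T}_j$ is the color charge of leg $j$, with ${\bf T}_p^2=C_F$.

We can now state the main result. For all $N$ and all masses, and exactly in $D$ and $D_s$,
\be
\label{main}
\A^{(1)}=\A^{\rm reg}+\sum_{f:\,m_f>0}\Big[(D_s-2)\,C_F\,\alpha_f\,I_1(m_f)+\beta_f\,I_2(m_f)\Big]+\sum_M{\cal K}_M ,
\ee
where the coefficients for the open lines are
\begin{align}
\label{alpha}
m_f^2\,\alpha_f&=\frac{\nu_f}{2}\,\A^{(0)}+\hat S_p+\hat S_\pb-\sum_{\rm regular}\hat b ,\\
\label{beta}
\beta_f&={\cal D}_f\,\A^{(0)}-S_p-S_\pb .
\end{align}
They do not depend on the choice of $k$ and $\kb$. The last sum in Eq.~(\ref{main}) runs over the massive flavors in closed loops, with
\be
\label{closed}
{\cal K}_M=-\tfrac23\,T_R\,N_g\,J(M)\,\A^{(0)}-\big[\A_M^{\rm reg}\big]_+ .
\ee
Here $N_g$ is the power of $g$ in $\A^{(0)}$, and $\A^{\rm reg}_M$ is the regular part of the loop of mass $M$. The bracket $[\ ]_+$ keeps the terms $J(M)M^i$ with $i\ge0$ in the expansion at large $M$.

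Every ingredient of Eqs.~(\ref{main})--(\ref{closed}) is finite at the level of the cuts and gauge invariant. The counterterms are already included.

\section{The on-shell bubble}
\label{sec:bubble}

\subsection{The terms to be determined}

Let $F$ be the sum of the tree diagrams in the Feynman gauge. We regard it as a function of the conserved momenta, the wave functions and the mass $m$ in the internal propagators of line $f$, whether or not the legs are on shell. On shell, $F=\A^{(0)}$.

With $d_0=k^2$ and $d_1=(p-k)^2-m^2$, the quark self-energy is
\be
\Sigma=C_F\big[(D_s-2)\hat\Sigma+2mB_0(p^2)\big],\qquad
\hat\Sigma=\int[dk]\,\frac{m-\slashed p+\slashed k}{d_0d_1},
\ee
where $B_0(p^2)=\int[dk]/(d_0d_1)$. On shell one has
\be
\hat\Sigma=\frac{I_1}{2m},\qquad \frac{d\hat\Sigma}{d\slashed p}=-\frac{I_1}{2m^2},\qquad \frac{dB_0}{dp^2}=-\frac{I_2}{2m^2}.
\ee
These values give the familiar one-loop equality $Z_2=Z_m$ \cite{review}. The mass counterterm and the two wave-function factors of line $f$ then add to $\A^{(1)}$ the term
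\be
-C_F\Big[(D_s-2)\frac{I_1}{2m}+2mI_2\Big]\Big(\partial_m+\frac1m\Big)F .
\ee

Let $a_f$ be the sum of the tadpole residues of all propagators of flavor $f$. Let $b_p$ and $b_\pb$ be the constant terms in the residues of the two cuts of type (ii). Their linear terms are transverse and integrate to zero. The part of $\A^{(1)}$ that belongs to line $f$ and is missing from $\A^{\rm reg}$ is therefore
\be
\label{missing}
\begin{split}
&\Big[a_f-\frac{(D_s-2)C_F}{2m^2}\,(m\partial_m+1)F\Big]I_1\\
&\qquad+\Big[b_p+b_\pb-2C_F\,(m\partial_m+1)F\Big]I_2 .
\end{split}
\ee
In this Section we show that the second bracket equals $\beta_f$.

\subsection{The double cut in the soft limit}

The conditions $d_0=d_1=0$ are equivalent to $k^2=k\cdot p=0$. They define a cone whose apex is $k=0$. Let $C(k)$ be the value of $d_0d_1$ times the amputated integrand on this cone. The bubble residue is $C(k)$ minus the sum that appears in Eq.~(\ref{Sdef}). This residue is a polynomial whose value at the apex is $b_p$. Hence
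\be
\label{bp}
b_p=\big[\mbox{coefficient of $\lambda^0$ in }C(\lambda k)\big]-S_p
\ee
for any generic direction $k$ on the cone. It is enough to know the singular cut through subleading order in the soft limit.

We write the cut as
\be
\label{Ck}
C(k)=-\frac1g\,\bar u\,\gamma^\mu T^a(\slashed l+m)\,{\cal T}^a_\mu,\qquad l=p-k .
\ee
Here $\bar u(l)\varepsilon^\mu{\cal T}_\mu^a$ is the $(N+1)$-point tree amplitude with a gluon $k$ and a quark $l$, from which the emission of the gluon off leg $l$ has been removed. The vertex satisfies
\be
\label{vertex}
\bar u\,\gamma^\mu(\slashed l+m)=\bar u\,(2p^\mu-\gamma^\mu\slashed k).
\ee
Its contraction with $k_\mu$ vanishes on the cut. It is thus a sum of terms $\varepsilon^\mu\bar u(l)$, with transverse $\varepsilon$ and on-shell spinors.

We use the subleading soft theorem for tree amplitudes \cite{Low,BK,Casali,BDDN} in the following form. Let $F'$ be a color-singlet function of $N$ on-shell legs that equals $\A^{(0)}$ when their momenta sum to zero. Then the amplitude with an additional gluon is
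\be
\label{low}
\A^{(0)}_{N+1}=-g\sum_j{\bf T}^a_j\,\frac{\varepsilon\cdot p_j+L_j(\varepsilon,k)}{k\cdot p_j}\,F'+{\cal O}(k),
\ee
where the right-hand side is evaluated at the hard momenta of the left-hand side. The choice of $F'$ does not matter. If we add $(\sum_ip_i)\cdot Y$ to it, the sum changes by $-\sum_j{\bf T}_j^a\,\varepsilon\cdot Y+{\cal O}(k)$, and the first term vanishes by color conservation.

Take first $k\cdot l\neq0$, and choose $F'=\bar u(l)\M$. Here $\M$ is the amputated quark current, regarded as a function of the other $N-1$ legs only. The term of Eq.~(\ref{low}) that belongs to leg $l$ is then
\be
-gT^a\,\bar u(l)\,\frac{2\varepsilon\cdot l+\slashed\varepsilon\slashed k}{2k\cdot l}\,\M .
\ee
This is exactly the diagram that was removed from ${\cal T}$. It follows that
\be
\label{lowtrunc}
\bar u(l)\,\varepsilon^\mu{\cal T}^a_\mu=-g\sum_{j\ne p}{\bf T}^a_j\,\bar u(l)\,\frac{\varepsilon\cdot p_j+L_j(\varepsilon,k)}{k\cdot p_j}\,\M+{\cal O}(k).
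\ee
Neither ${\cal T}$ nor the sum in Eq.~(\ref{lowtrunc}) has a pole at $k\cdot l=0$. The two leading Laurent coefficients of their difference vanish for generic directions of $k$, so by continuity they also vanish on the cut.

We now insert Eqs.~(\ref{vertex}) and (\ref{lowtrunc}) into Eq.~(\ref{Ck}). The term $2p^\mu$ of the vertex meets both terms of the soft factor. The term $-\gamma^\mu\slashed k$ is of order $k$ and meets only the eikonal term, which produces the variation of $\bar u$ in Eq.~(\ref{Xdef}). We obtain
\be
\label{Csoft}
C(\lambda k)=\sum_{j\ne p}{\bf T}_p\!\cdot\!{\bf T}_j\Big[\frac{2p\cdot p_j}{\lambda\,k\cdot p_j}+X_j\Big]F+{\cal O}(\lambda).
\ee
Charge conjugation gives the same formula for the antiquark, with $\bar X_j$ in place of $X_j$.

\subsection{Cancellation of the off-shell derivatives}
\label{sec:tangent}

The derivative $X_jF$ is not an on-shell quantity by itself. The variation $X_j$ conserves momentum, and it preserves the on-shell conditions of every leg except $p$. For this leg
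\be
\delta p=2p-2k\,\frac{p\cdot p_j}{k\cdot p_j},\qquad
\bar u\,\slashed p_j\slashed k\,(\slashed p-m)=-2(p\cdot p_j)\,\bar u\slashed k ,
\ee
where we used $k\cdot p=0$. Therefore
\be
\delta(p^2)=4m^2,\qquad \delta\big[\bar u(\slashed p-m)\big]=2m\,\bar u .
\ee
Thus $X_j$ moves the quark to the mass shell with $\delta m=2m$, and this rate is the same for every $j$. In the same way, $\bar X_j$ gives $\delta[(\slashed\pb+m)v]=-2mv$, so it changes the mass of the antiquark at the same rate.

It follows that $X_j-X_\pb$ and $\bar X_j-\bar X_p$ preserve all on-shell conditions at fixed $m$. The sum $X_\pb+\bar X_p+2m\partial_m$ changes the mass of both legs and of the internal propagators together, so it also preserves them.

By Eqs.~(\ref{bp}) and (\ref{Csoft}), the second bracket in Eq.~(\ref{missing}) is
\be
\Big[\sum_{j\ne p}{\bf T}_p\!\cdot\!{\bf T}_j\,X_j+\sum_{j\ne\pb}{\bf T}_\pb\!\cdot\!{\bf T}_j\,\bar X_j-2C_F(m\partial_m+1)\Big]F-S_p-S_\pb .
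\ee
Every diagram conserves color, so $\sum_{j\ne p}{\bf T}_p\cdot{\bf T}_j=-C_F$ on $F$ and on its derivatives, and likewise for $\pb$. The operator in brackets is then ${\cal D}_f$. This proves Eq.~(\ref{beta}).

\section{The tadpole}
\label{sec:tadpole}

We first prove that the tadpole coefficient is universal,
\be
\label{univ}
a_f=(D_s-2)\,C_F\,\hat a_f .
\ee
We then compute $\hat a_f$.

\subsection{The single cut at large loop momentum}

For every diagram, and every loop propagator of flavor $f$ in it, take the residue of the integrand at that propagator. Call its momentum along the fermion flow $\ell$, and let $R(\ell)$ be the sum of all these residues. We choose a four-dimensional $\ell=\lambda n+{\cal O}(1/\lambda)$, with $\ell^2=m^2$ and a generic null vector $n$, and we define
\be
H(n)=\lim_{\lambda\to\infty}R(\ell).
\ee

Each of the $r-1$ uncut denominators grows like $\lambda$. By Eq.~(\ref{rank}), a diagram is then of order $\lambda^{1-c}$. Only loops that consist of one segment of line $f$ and one chain of gluon propagators contribute to $H$.

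In these loops only the eikonal vertices survive. On the gluon chain this is the term $2\lambda\,n\cdot A$ in $\nabla^2$. On the quark segment we use $\slashed n\slashed A\slashed n=2(n\cdot A)\slashed n$. Scalar sources drop out because $\slashed n\slashed n=0$.

Let the propagators have momenta $l+q_i$ along the loop, and put $x_i=n\cdot q_i$. When propagator $i$ is cut, the other denominators give $\prod_{j\ne i}(x_j-x_i)^{-1}$, up to powers of $2\lambda$. This product is the residue of $\prod_j(\omega+x_j)^{-1}$ at $\omega=-x_i$. The sum of the diagrams is therefore generated by the resolvents
\be
G_q=\frac1{\omega+n\cdot P},\qquad G_g=\frac1{\omega+i\,n\cdot\nabla},\qquad G_0=\frac1{\omega+i\,n\cdot\partial},
\ee
where $G_g$ acts in the adjoint representation. We find
\be
\label{H}
\begin{split}
H(n)&=-\tfrac12\sum{\rm Res}_\omega\,\big\langle\bar\psi\,\gamma^\mu\slashed n\gamma_\mu\,T^aG_qT^b\,\psi\;G_g^{ba}\big\rangle,\\
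\hat H(n)&=-\tfrac12\sum{\rm Res}_\omega\,\big\langle\bar\psi\,\kappa(\slashed n)\,G_q\,\psi\;G_0\big\rangle .
\end{split}
\ee
The brackets select the terms in which each external leg occurs once, and the sums run over the poles that come from $G_q$. These poles differ from those of $G_g$ and $G_0$, since the momentum between them contains exactly one of $p$ and $\pb$.

We can now remove the background gauge field. Order by order in the number of legs, there is a gauge transformation that sets $n\cdot A$ to zero, and a phase that does the same for $n\cdot V$. Each step only requires a division by $n\cdot K$, where $K$ is the momentum of a proper subset of the legs. No field equation is used, so the truncation of the background is harmless. Denoting the transformation by $U_q$ for quarks and by $U_g$ for gluons, we have
\be
G_q=U_qG_0U_q^{-1},\qquad G_g=U_gG_0U_g^{-1},\qquad U_q^{-1}T^bU_q\,U_g^{bc}=T^c .
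\ee
The brackets in Eq.~(\ref{H}) are cyclic up to a shift of $\omega$, which does not change the residues. The factors $U_g$ therefore cancel at both ends of the quark segment, and $T^cT^c=C_F$ remains. Both brackets reduce to $\langle\bar\psi'\slashed n\,G_0\,\psi'G_0\rangle$, with $\psi'=U_q^{-1}\psi$ and $\bar\psi'=\bar\psi U_q$. Since $\gamma^\mu\slashed n\gamma_\mu=(D_s-2)\kappa(\slashed n)$, we conclude that
\be
\label{HH}
H(n)=(D_s-2)\,C_F\,\hat H(n).
\ee
This is the mechanism that makes the quark hard thermal loops proportional to $C_F$ \cite{FT,BP}.

\subsection{From the single cut to the tadpole coefficient}

We can also compute $H$ from the OPP decomposition. Box and pentagon terms vanish as $\lambda\to\infty$, because $\mu=0$.

A bubble with two propagators of flavor $f$ and momentum $K$ enters $R$ twice. The two terms have the same leading numerator, and their denominators are $\pm2\lambda\,n\cdot K$, so they cancel. This removes all bubbles with $K^2=0$.

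What is left has the form
\be
\label{Hopp}
H(n)=a_f+\sum_{K^2\neq0}\frac{b_K\cdot n}{n\cdot K}
+\sum_{\rm triangles}\frac{c_+(n\cdot e_-)^2+c_-(n\cdot e_+)^2}{(n\cdot K)(n\cdot K')} .
\ee
In the first sum $b_K\cdot K=0$, and the terms with $\pm K$ have been combined. In the second, $K$ and $K'$ are two corner momenta of the triangle, and $e_\pm$ are the two null directions orthogonal to them. The function $\hat H$ has the same form. In view of Eq.~(\ref{HH}), it remains to show that an expression of the form (\ref{Hopp}) can vanish for all null $n$ only if its constant term vanishes.

Fix a partition of the legs into three corners. No sum of external momenta is orthogonal to $e_+$, apart from the unions of corners. To see this, note that any other sum splits a corner. We can rotate the legs of that corner at fixed total momentum, which leaves $e_+$ unchanged and varies the scalar product. At generic kinematics the product is therefore non-zero.

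Near $n=e_+$ we can use $x=n\cdot K$ and $x'=n\cdot K'$ as coordinates on the projective light cone. On the cone, $n\cdot e_+$ is quadratic in $x$ and $x'$. The only terms of Eq.~(\ref{Hopp}) that have degree $-2$ in these coordinates are thus the $c_+$ terms of the chosen partition. Their sum is $(n\cdot e_-)^2$ times a homogeneous function of $x$ and $x'$, and this function must vanish identically. The same argument applies to $e_-$ and to every partition. Hence the whole triangle sum vanishes.

Each remaining pole lies on its own conic $n\cdot K=0$, so $b_K\cdot n$ must vanish there. Since $K^2\ne0$, the conic spans the space orthogonal to $K$. It follows that $b_K$ is proportional to $K$, and $b_K\cdot K=0$ then gives $b_K=0$. Only the constant is left, and it must vanish too. This proves Eq.~(\ref{univ}).

\subsection{A sum rule for the auxiliary amplitude}

The auxiliary loop contains one mass only, and its soft limit is trivial. At the two ends of the line we have
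\be
\bar u\,\Gamma(\slashed p-\slashed k+m)=\bar u\,\slashed k\,\Gamma,\qquad
(-\slashed\pb-\slashed k+m)\Gamma v=\Gamma\slashed k\,v .
\ee
By the first identity, the vertex on the cut of leg $p$ is of order $k$. By the second, emission from the antiquark is of order one, in spite of its denominator $2k\cdot\pb$. Emission from internal propagators is regular. Therefore $\hat C(\lambda k)={\cal O}(\lambda)$, which is an Adler zero \cite{Adler}. The analog of Eq.~(\ref{bp}) gives
\be
\label{bhat}
\hat b_p=-\hat S_p,\qquad \hat b_\pb=-\hat S_\pb .
\ee

We now compute the ultraviolet pole of the amputated auxiliary amplitude in two ways. In the OPP decomposition, each scalar bubble contributes $1/\epsilon$ and each tadpole of flavor $f$ contributes $m^2/\epsilon$. The tadpole of the pseudoscalar is massless and has no such pole. Triangles are ultraviolet finite, since their quadratic terms are either traceless or proportional to $\mu^2$. So are the boxes and pentagons.

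In terms of diagrams, only the self-energies and the vertex corrections diverge. The pole of $\hat\Sigma$ is $(m-\slashed p/2)/\epsilon$. The correction to a vector vertex is $1/(2\epsilon)$ times the vertex, and the correction to a scalar vertex is $1/\epsilon$ times the vertex. Together they give the operator
\be
\frac1{2\epsilon}\Big[\bar\psi(\slashed P-m-h)\psi-(m+h)\bar\psi\psi\Big].
\ee
An open line has one more vertex than it has internal propagators, so the insertion of the first term reproduces $F$. The insertion of the second gives $(m\partial_m+\nu_f)F$. Equating the two expressions for the pole, we obtain
\be
\label{sumrule}
m^2\hat a_f+\hat b_p+\hat b_\pb+\sum_{\rm regular}\hat b=\tfrac12\,(m\partial_m+1+\nu_f)F .
\ee

By Eq.~(\ref{univ}), the first bracket in Eq.~(\ref{missing}) is $(D_s-2)C_F$ times
\be
\hat a_f-\frac{(m\partial_m+1)F}{2m^2}.
\ee
When we insert Eqs.~(\ref{bhat}) and (\ref{sumrule}), the off-shell derivative $\partial_mF$ cancels and we are left with $\alpha_f$. This proves Eq.~(\ref{alpha}). The residues do not depend on $D$, so the result is exact even though we used only a pole at $D=4$.

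\section{Closed quark loops}
\label{sec:closed}

For closed loops we follow the idea of Ref.~\cite{BernMorgan}, in a form that is exact in $D$. We treat the loop mass $M$ as independent of the external masses, and give it its physical value at the end.

All denominators have the same mass, so their differences do not depend on $M$. The reduction uses only these differences and the relation $l^2=d_0+M^2$. With constant pentagon residues it never divides by a quantity that depends on $M$, so all residues are polynomials in $M$.

The terms of types (i) and (iii) integrate to $J(M)$ times a polynomial in $M$, and so do the wave-function factors of the external gluons. The closed-loop contribution is therefore
\be
\label{poly}
\A_M^{(1)}=\A_M^{\rm reg}+J(M)\,Q(M),
\ee
where $Q$ is a polynomial.

At large $M$ the quark decouples \cite{AC}. The only term of its effective action that is not suppressed by a power of $1/M^2$ multiplies the gluon kinetic term by
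\be
1+\frac{g^2}{(4\pi)^{D/2}}\,\frac43\,T_R\,J(M).
\ee
In the $S$-matrix this amounts to a rescaling of $g$. Hence
\be
\big[\A_M^{(1)}\big]_+=-\tfrac23\,T_R\,N_g\,J(M)\,\A^{(0)} .
\ee
Applying $[\ ]_+$ to Eq.~(\ref{poly}), we find $J(M)Q(M)={\cal K}_M$. This completes the proof of Eq.~(\ref{main}).

\section{Examples}
\label{sec:examples}

\subsection{The vector form factor}

We take $F=\bar u\slashed\varepsilon v$, with $s=(p+\pb)^2$ and $\varepsilon\cdot(p+\pb)=0$. We define
\be
w=p-\pb,\qquad E=\frac{2m\,(\varepsilon\cdot w)\,\bar uv}{w^2},\qquad W=F-E .
\ee
The denominators are $k^2$, $k^2-2k\cdot p$ and $k^2+2k\cdot\pb$. The auxiliary and the QCD numerators are
\be
\begin{split}
&\hat{\cal N}=-\bar u\slashed k\slashed\varepsilon\slashed kv,\qquad
{\cal N}=C_F\big[-4p\cdot\pb\,F+\Lambda(k)+(D_s-2)\hat{\cal N}\big],\\
&\Lambda(k)=2\bar u\,(\slashed\pb\slashed k\slashed\varepsilon-\slashed\varepsilon\slashed k\slashed p)\,v .
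\end{split}
\ee

There are two regular cuts. On the triple cut, the auxiliary residue $\hat\Delta$ is $-W\mu^2$ plus a traceless quadratic form in the transverse momentum $k_\perp$. The QCD residue is $C_F[-4p\cdot\pb\,F+\Lambda(k_\perp)+(D_s-2)\hat\Delta]$. The $s$-channel double cut gives
\be
\hat b=\frac W2,\qquad b=C_F\Big[\frac{\Lambda(w)}{w^2}+(D_s-2)\frac W2\Big],\qquad \frac{\Lambda(w)}{w^2}=-2(F+W).
\ee

Since $\hat\Delta$ is quadratic, $\hat S_p=\hat S_\pb=0$. Eq.~(\ref{alpha}) then gives $\alpha=-W/(2m^2)$.

To compute $\beta$ we need
\be
\begin{split}
&X_\pb F=-\frac{\Lambda(k)}{2k\cdot\pb},\qquad S_p=C_F\frac{\Lambda(k_\perp)}{2k\cdot\pb},\\
&\bar X_pF=\frac{\Lambda(\kb)}{2\kb\cdot p},\qquad S_\pb=-C_F\frac{\Lambda(\kb_\perp)}{2\kb\cdot p}.
\end{split}
\ee
Let $v_1,v_2$ be the basis dual to $p,\pb$. Then $k-k_\perp=(k\cdot\pb)v_2$, $\kb-\kb_\perp=(\kb\cdot p)v_1$ and $v_1-v_2=2w/w^2$. The dependence on $k$ and $\kb$ cancels in Eq.~(\ref{beta}), and
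\be
\label{betaex}
\beta=-C_F\Big[\frac{\Lambda(w)}{w^2}+2F\Big]=2C_FW .
\ee

We denote the triangle by $C_0$ and the bubble with two massive propagators by $B(s)$. The renormalized amplitude is
\be
\begin{split}
\frac{\A^{(1)}}{C_F}={}&-2(s-2m^2)F\,C_0-2(F+W)B(s)+2W I_2\\
&+\frac{D_s-2}{2}\,W\Big[B(s)-\frac{I_1}{m^2}-2C_0[\mu^2]\Big].
\end{split}
\ee
At $s=0$ we have $C_0=J/(2m^2)$ and $B=J$. The coefficient of $F$ therefore vanishes for every $D$, as charge conservation requires.

In the same limit $W$ becomes the Pauli structure. For $D,D_s\to4$ we have $I_2-J\to2$, $J-I_1/m^2\to-1$ and $C_0[\mu^2]\to1/2$. The coefficient of $W$ is then $4-2=2$. This is Schwinger's anomalous magnetic moment, $C_F\alpha_s/(2\pi)$.

\subsection{The scalar form factor}

For $F=\bar uv$ we have $\hat{\cal N}=k^2F$, $\hat b=F$ and $\nu_f=1$. The first equality in Eq.~(\ref{betaex}) still holds, with $\slashed\varepsilon$ replaced by one in $\Lambda$. We find
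\be
\alpha=-\frac{F}{2m^2},\qquad \beta=C_F\Big[\frac{4(s-2m^2)}{s-4m^2}-2\Big]F .
\ee
This agrees with the diagrammatic result in Eq.~(3.35) of Ref.~\cite{BBBO}, once the wave-function factors are added to it.

\subsection{The tadpole in $q\bar q\to Q\bar Q$}

As a non-abelian test of Eq.~(\ref{univ}), let $\varepsilon$ be the color current of a second quark line. The boxes have $c=2$ and no tadpole. The two vertex diagrams have color factors $C_F-C_A/2$ and $C_A/2$. After a factor $D_s-2$ is removed, the terms of their numerators that produce tadpoles are $-2(k\cdot\varepsilon)\bar u\slashed kv$ and $+2(k\cdot\varepsilon)\bar u\slashed kv$, respectively.

For any internal masses, the reduction of $(k\cdot\varepsilon)\bar u\slashed kv$ assigns the tadpole coefficient $E/(4m^2)$ to the propagator that joins the two external quark vertices. It assigns a total of $-E/(4m^2)$ to the other two. The joining propagator is massless in the first diagram, and it is the only massive one in the second. Each diagram therefore gives $E/(2m^2)$, and $C_A$ cancels. The result is $a_f=(D_s-2)C_FE/(2m^2)$, in agreement with Eqs.~(\ref{univ}) and (\ref{sumrule}).

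\section{Outlook}
\label{sec:outlook}

Eq.~(\ref{main}) removes the gauge-dependent step from $D$-dimensional unitarity for massive QCD. Each massive line contributes two numbers. One follows from the regular cuts of a pseudoscalar loop, and the other from the regular QCD cuts and first derivatives of the tree amplitude. The formula covers, for example, $t\bar t$, $t\bar tb\bar b$ and $t\bar tt\bar t$ production with any number of jets and with $m_b\neq0$. Since it is exact in $D$, it also gives the higher orders in $\epsilon$. The known poles of the QCD amplitude were not used for the open lines, so they remain available as a check.

Some questions are left open. First, we have not treated chiral or flavor-changing vertices on a massive line, or sources attached to closed loops. If the flavor changes along the line, the auxiliary loop contains two masses, and Eq.~(\ref{sumrule}) fixes only one combination of their tadpoles. Second, electroweak corrections involve massive vector bosons, whose single cuts require a separate analysis. Finally, we have not implemented the formulas numerically, and we make no claim about their speed or their stability near vanishing Gram determinants.

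\appendix
\section{Regular cuts in the background gauge}
\label{app:cuts}

Between two neighboring cut propagators, the integrand generated by Eq.~(\ref{L2}) is a solution of the linearized field equations. On a regular cut, the background solves the classical equations for every set of legs that occurs there. Gauge invariance then has two consequences:
\begin{itemize}
\item[a)] Every solution obeys $\nabla^2(\nabla\cdot a)=0$.
\item[b)] The pure gauge $a=\nabla\theta$, $\eta=ig\theta\psi$ is a solution whenever $\nabla^2\theta=0$.
\end{itemize}

Divide the states of a cut line into three groups: the longitudinal gluon, the physical gluons and quarks, and the gluon that is not transverse. By a), a transverse gluon or a quark generates a solution with $\nabla\cdot a=0$. Such a solution satisfies the gauge-invariant linearized equations, and it does not feed the third group. By b), the longitudinal gluon feeds only itself.

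The matrix that connects neighboring cut lines is therefore block triangular. Its physical block is the on-shell tree amplitude. Each of the other two diagonal blocks is the amplitude of an adjoint scalar that obeys $\nabla^2\theta=0$.

Only the diagonal blocks enter the trace around the loop. The two unphysical blocks cancel against the ghosts if all cut lines are gluons, and they do not contribute otherwise. What remains is the product of the physical tree amplitudes.

The first step of this argument also applies to a transverse gluon at $k\cdot l\ne0$. It shows that ${\cal T}$ in Eq.~(\ref{Ck}), together with the removed diagram, is the physical $(N+1)$-point amplitude.

\end{document}
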